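\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}

\title{A short proof of the $h$-transform theorem for conditioned
multitype Dawson-Watanabe processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Champagnat and R\oe lly showed that a critical or subcritical
  irreducible multitype Dawson-Watanabe process, conditioned to be alive
  at a remote time, converges to an explicit $h$-transform. We prove this
  theorem from first moments and one elementary inequality. The critical
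  and subcritical cases are treated together, and no asymptotic
  equivalent or ratio limit for the survival probabilities is used. The
  ratio limit comes out as a corollary, and the long time behavior of the
  conditioned Feller diffusion is deduced from it.
\end{abstract}
\bigskip

\noindent
AMS Subject Classifications: 60J80, 60G57.\\
KEY-WORDS: multitype Dawson-Watanabe process; multitype Feller diffusion;
remote survival; $h$-transform; size-biasing.

\section*{Introduction}

This note concerns the multitype Dawson-Watanabe (MDW) process
conditioned on \textbf{remote survival}, that is, on being alive at a time
$T$ which is sent to infinity. This conditioning was studied by Lamperti
and Ney~\cite{LN} for Galton-Watson processes, and by Roelly-Coppoletta
and Rouault~\cite{RR} and Evans and Perkins~\cite{EP} for superprocesses
with one type. For several communicating types, Champagnat and
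R\oe lly~\cite[Theorem~2.2]{CR} identified the limit as the $h$-transform
given by the Perron-Frobenius eigenvector $\xi$ of the mutation matrix.
Our aim is to give a simpler proof of their theorem.

Starting from a vector of masses $y$, the process survives for a time
$\theta$ with probability $1-e^{-(y,w_\theta)}$, where $w_\theta$ solves a
non-linear differential system. The usual route is to show that $w_\theta$
becomes parallel to $\xi$ and to find the limit of the ratios of survival
probabilities. In~\cite{CR} this takes a comparison lemma, upper and lower
bounds on the solutions, and separate estimates in the critical and
subcritical cases. For Galton-Watson processes the corresponding ratio
limits are due to Joffe and Spitzer~\cite{JS} and Nakagawa~\cite{Na}; see
P\'enisson~\cite{Pe16}, and~\cite{Pe11} for continuous time. Liu, Ren, Song
and Sun~\cite{LRSS1,LRSS2} follow the same route for a large class of
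subcritical superprocesses. Delmas and H\'enard~\cite{DH} obtain the
conditioned process from a Williams decomposition of the genealogy. For
critical discrete trees, Bernard and Stephenson~\cite{BS} recently gave
short proofs of local limits by reduction to a monotype skeleton; their
conditioning events are events of that skeleton.

Our proof uses only the fact that $w_\theta$ tends to $0$. Fix an
intermediate time $s$. When $T$ is large, conditioning on survival at
time $T$ is close, up to time $s$, to a \emph{mixture} of the laws
size-biased by the mass of type $1,\dots,k$ at time $s$. The weights of the
mixture depend on the unknown direction of $w_{T-s}$. They do not need to
be computed, because all $k$ size-biased laws have the same limit as
$s\to\infty$. Inequality~(\ref{eq:key}) below makes this precise.

Several ingredients are borrowed. Linearizing over a long time window and
then applying the Perron-Frobenius theorem is the device used on
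$w_\theta$ in~\cite{JS,CR,LRSS1}. Size-biasing is a standard tool for
multitype branching~\cite{KLPP}, and the convergence of the lineage of an
individual sampled at a late time is studied in~\cite{DH}. Our
contribution is the use of~(\ref{eq:key}) to remove the asymptotic
analysis of $w_\theta$; we have not found this argument in the literature.

Section~\ref{sec:model} describes the model. The theorem and its complete
proof are in Section~\ref{sec:h}. The rest of the note consists of
consequences: a uniform version and the ratio limit in
Section~\ref{sec:uniform}, and the long time results of~\cite{CR} for the
irreducible case in Section~\ref{sec:long}. No result of~\cite{CR} is used.

\section{The model}
\label{sec:model}

There are $k$ types. We write $(\cdot,\cdot)$ for the scalar product of
$\RR^k$, $e_1,\dots,e_k$ for its canonical basis, $\one=(1;\dots;1)$, and
$|y|=(y,\one)$ for $y\in\RR^k_+$. The vector $u^{\odot2}$ has coordinates
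$u_i^2$, and $\ind_B$ is the indicator of $B$. Let $M(\RR)$ be the Polish
space of finite measures on $\RR$, and put
$\langle m,f\rangle=\sum_i\int f_i\,dm_i$ for $m\in M(\RR)^k$. Let $X$ be
the coordinate process on $\Omega=C(\RR_+,M(\RR)^k)$ and
$\FF_t=\sigma(X_r,\,r\le t)$.

Fix $c>0$ and a $k\times k$ \emph{mutation matrix} $D$, whose off-diagonal
entries are non-negative. The law $\PP$ of the MDW process started from
$m$ (see~\cite{GL}) makes $X$ a Markov process with $X_0=m$ and, for
bounded continuous $f:\RR\to\RR_+^k$,
\[
  \EE\big[e^{-\langle X_{t+r},f\rangle}\mid\FF_t\big]
  =e^{-\langle X_t,U_rf\rangle},
\]
where $U_rf\geq0$ is the unique solution of
$\partial_rU=\Delta U+DU-\frac c2U^{\odot2}$, $U_0=f$.

The vector of masses
$x_t=(\langle X_{t,1},1\rangle;\dots;\langle X_{t,k},1\rangle)$ is the
multitype Feller diffusion. We write $x$ for its initial value. Taking $f$
constant, equal to $\lambda\in\RR_+^k$, gives
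\begin{equation}
  \label{eq:laplace}
  \EE\big[e^{-(x_{t+r},\lambda)}\mid\FF_t\big]=e^{-(x_t,u_r^\lambda)},
\end{equation}
where $u_r^\lambda\in\RR^k_+$ solves
\begin{equation}
  \label{eq:ode}
  \frac{du_r^\lambda}{dr}=Du_r^\lambda-\frac c2(u_r^\lambda)^{\odot2},
  \qquad u_0^\lambda=\lambda .
\end{equation}
By~(\ref{eq:laplace}), $u^\lambda_r$ is non-decreasing in $\lambda$. The
derivative of the flow~(\ref{eq:ode}) at the equilibrium $0$ is $e^{Dr}$.
Since $(1-e^{-\varepsilon z})/\varepsilon\uparrow z$ as
$\varepsilon\downarrow0$, (\ref{eq:laplace}) applied to
$\varepsilon\lambda$ yields the first moments
\begin{equation}
  \label{eq:mean}
  \EE\big[(x_{t+r},\lambda)\mid\FF_t\big]=(x_t,e^{Dr}\lambda).
\end{equation}

Throughout, $D$ is \emph{irreducible}: no permutation of the types makes
it block triangular. We use the Perron-Frobenius theorem in the following
form~\cite[Section~2.3]{Se}. There are a real number $\mu$ and vectors
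$\xi,\eta$ with positive coordinates such that $D\xi=\mu\xi$,
$D^{\mathsf T}\eta=\mu\eta$, $(\xi,\one)=(\xi,\eta)=1$, and
\begin{equation}
  \label{eq:PF}
  \lim_{r\to\infty}e^{-\mu r}e^{Dr}e_i=\eta_i\,\xi,\qquad 1\le i\le k.
\end{equation}
We always assume that the process is \emph{critical} ($\mu=0$) or
\emph{subcritical} ($\mu<0$).

\section{The (sub)critical irreducible MDW process under remote survival}
\label{sec:cond}

\subsection{The limit law is an $h$-transform}
\label{sec:h}

Let $S_T=\{\langle X_T,\one\rangle>0\}$ be the event of survival at time
$T$.

\begin{thm}[Champagnat and R\oe lly]
  \label{thm:main}
  Assume that $D$ is irreducible, $\mu\le0$ and $m\neq0$. There is a
  unique probability measure $\PP^*$ on $\vee_{t\ge0}\FF_t$ such that, for
  all $t\ge0$,
  \begin{equation}
    \label{eq:density}
    \PP^*\big|_{\FF_t}=e^{-\mu t}\,
    \frac{\langle X_t,\xi\rangle}{\langle m,\xi\rangle}\;\PP\big|_{\FF_t},
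  \end{equation}
  and for all $t\ge0$ and $B\in\FF_t$,
  \[
    \lim_{\theta\to\infty}\PP(B\mid S_{t+\theta})=\PP^*(B).
  \]
\end{thm}

\paragraph{Proof of Theorem~\ref{thm:main}}
By~(\ref{eq:mean}), the density $e^{-\mu t}(x_t,\xi)/(x,\xi)$
in~(\ref{eq:density}) is a non-negative martingale with mean one. Hence
$\PP(S_T)>0$ for all $T$, and the measures~(\ref{eq:density}) are
consistent. Kolmogorov's extension theorem, applied to the successive path
segments $(X_{n+r})_{0\le r\le1}$, which take values in a Polish space and
match at their endpoints, gives a unique $\PP^*$.

We need one estimate on~(\ref{eq:ode}). It is proved just after the
theorem.

\begin{lem}
  \label{lem:bound}
  There is a constant $K$ such that $u^\lambda_{r,i}\le K/r$ for all
  $r>0$, $\lambda\in\RR^k_+$ and $1\le i\le k$.
\end{lem}

Thus $w_r:=\lim_{n\to\infty}u_r^{n\one}$ has its coordinates in $[0,K/r]$,
and~(\ref{eq:laplace}) gives
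\begin{equation}
  \label{eq:survival}
  \PP(S_T\mid\FF_s)=1-e^{-(x_s,w_{T-s})},\qquad s<T.
\end{equation}
Fix $t\geq 0$ and $B\in\FF_t$.

\medskip\noindent\underline{Size-biasing by any one type.}
By~(\ref{eq:mean}) and~(\ref{eq:PF}), as $s\to\infty$,
\[
  e^{-\mu s}\,\EE[\ind_B\,x_{s,i}]
  =e^{-\mu s}\,\EE\big[\ind_B\,(x_t,e^{D(s-t)}e_i)\big]
  \longrightarrow\eta_i\,e^{-\mu t}\,\EE[\ind_B\,(x_t,\xi)].
\]
The limit equals $\eta_i\,(x,\xi)\,\PP^*(B)$. The case $B=\Omega$ shows
that all the means $\EE[x_{s,i}]$ are positive for $s$ beyond some
$s_0\ge t$. Dividing by them, we get
\begin{equation}
  \label{eq:biased}
  \lim_{s\to\infty}\frac{\EE[\ind_B\,x_{s,i}]}{\EE[x_{s,i}]}=\PP^*(B),
  \qquad 1\le i\le k.
\end{equation}

\noindent\underline{Comparison with the conditioned law.}
Let $s_0\le s<T$, and put $w=w_{T-s}$ and $\varepsilon=K/(T-s)$. We
use~(\ref{eq:survival}) and the inequalities $ze^{-z}\le1-e^{-z}\le z$ with
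$z=(x_s,w)\le\varepsilon|x_s|$:
\begin{align}
  \PP(B\mid S_T)
  =\frac{\EE\big[\ind_B\,(1-e^{-(x_s,w)})\big]}{\EE\big[1-e^{-(x_s,w)}\big]}
  &\ge\frac{\sum_iw_i\,\EE\big[\ind_B\,x_{s,i}\,e^{-\varepsilon|x_s|}\big]}
  {\sum_iw_i\,\EE[x_{s,i}]}\notag\\
  &\ge\min_{1\le i\le k}
  \frac{\EE\big[\ind_B\,x_{s,i}\,e^{-\varepsilon|x_s|}\big]}{\EE[x_{s,i}]}.
  \label{eq:key}
\end{align}
The last bound no longer contains $w$. Let $T\to\infty$, so that the factor
$e^{-\varepsilon|x_s|}$ increases to $1$, and then let $s\to\infty$. By
monotone convergence and~(\ref{eq:biased}),
\[
  \liminf_{T\to\infty}\PP(B\mid S_T)\ge\PP^*(B).
\]
The same inequality for the complement of $B$ gives
$\limsup_{T}\PP(B\mid S_T)\le\PP^*(B)$.\hfill$\Box$

\paragraph{Proof of Lemma~\ref{lem:bound}}
Put $a_r=(\eta,u_r^\lambda)\geq0$. By~(\ref{eq:ode}), $\mu\le0$ and the
Cauchy-Schwarz inequality,
\begin{equation}
  \label{eq:a}
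  \frac{da_r}{dr}=\mu a_r-\frac c2\sum_i\eta_i(u^\lambda_{r,i})^2
  \le-\frac{c}{2|\eta|}\,a_r^2 .
\end{equation}
If $a_r>0$, then $a>0$ on $[0,r]$, where $1/a$ has derivative at least
$c/(2|\eta|)$. So $a_r\le2|\eta|/(cr)$ in all cases, and
$K=2|\eta|/(c\min_i\eta_i)$ works.\hfill$\Box$

\begin{rem}
  \textup{The proof uses only the first moments and the
  form~(\ref{eq:survival}) of the survival probability, with $w_r\to0$; one
  may take $\varepsilon=\max_iw_{T-s,i}$. It therefore allows
  type-dependent variances $c_i>0$ (use $\min_ic_i$ in the inequality
  of~(\ref{eq:a})). It also applies to a positively regular multitype
  Galton-Watson process with finite means which dies out a.s., with
  $e^{-w_{n,i}}$ the probability that the progeny of a type $i$ individual
  is extinct at time $n$. This gives the (sub)critical case of
  \cite[Theorem~2]{Na}.}\hfill$\diamondsuit$
\end{rem}

\subsection{Other conditionings and the ratio limit}
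\label{sec:uniform}

Let $\Lambda=[0,\infty]^k\setminus\{0\}$, with the convention
$0\cdot\infty=0$. For $\lambda\in\Lambda$ and $r>0$, define $u_r^\lambda$
as the increasing limit of $u_r^{\lambda\wedge n\one}$.
Both~(\ref{eq:laplace}) and Lemma~\ref{lem:bound} extend to such $\lambda$.
For $T$ large, set
\[
  \PP_T^\lambda(B)=\frac{\EE\big[\ind_B\,(1-e^{-(x_T,\lambda)})\big]}
  {\EE\big[1-e^{-(x_T,\lambda)}\big]}.
\]
For $\lambda=\infty\one$ this is $\PP(B\mid S_T)$. For $\lambda=\infty e_j$
it is the conditioning on the survival of type $j$ only, considered
in~\cite[Remark~2.5]{CR}.

\begin{prop}
  \label{prop:uniform}
  For every $t\ge0$,
  \[
    \lim_{T\to\infty}\ \sup_{\lambda\in\Lambda}\ \sup_{B\in\FF_t}
    \big|\PP^\lambda_T(B)-\PP^*(B)\big|=0 .
  \]
  This remains true for a random initial measure with
  $0<\EE|x_0|<\infty$, if $\langle m,\xi\rangle$ is replaced by
  $\EE[(x_0,\xi)]$ in~\textup{(\ref{eq:density})}.
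\end{prop}

\paragraph{Proof}
The proof of~(\ref{eq:biased}) is unchanged, with $x=\EE[x_0]$. The
convergence there is uniform in $B\in\FF_t$, because
$\EE[\ind_Bx_{t,j}]\le\EE[x_{t,j}]<\infty$ for each $j$. For $T>s\ge s_0$
the denominator of $\PP^\lambda_T$ is positive, since all the means
$\EE[x_{T,i}]$ are, and~(\ref{eq:key}) holds for $\PP_T^\lambda(B)$, with
$w=u^\lambda_{T-s}$. Removing the factor $e^{-\varepsilon|x_s|}$ changes
the $i$-th ratio in~(\ref{eq:key}) by at most
$\EE[x_{s,i}(1-e^{-\varepsilon|x_s|})]/\EE[x_{s,i}]$. This quantity depends
neither on $B$ nor on $\lambda$, and tends to $0$ as $T\to\infty$. We
conclude as before, by letting $s\to\infty$ and taking
complements.\hfill$\Box$\bigskip

The limit from which the usual proofs start is now a special case.

\begin{cor}
  \label{cor:ratio}
  As $T\to\infty$, $u_T^\lambda/(\eta,u_T^\lambda)\to\xi$ uniformly in
  $\lambda\in\Lambda$.
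\end{cor}

\paragraph{Proof}
Start from a unit mass whose type is chosen uniformly at random. With $t=0$
and $B=\{x_0=e_j\}$, Proposition~\ref{prop:uniform} says that
\[
  \frac{1-e^{-u^\lambda_{T,j}}}{\sum_i\big(1-e^{-u^\lambda_{T,i}}\big)}
  \longrightarrow\xi_j
\]
uniformly in $\lambda$. By Lemma~\ref{lem:bound} we may replace each
$1-e^{-u}$ by $u$. So $u_T^\lambda/|u_T^\lambda|\to\xi$, and it remains to
use $(\eta,\xi)=1$.\hfill$\Box$

\section{Long time behavior of the conditioned Feller diffusion}
\label{sec:long}

We now deduce Theorems~3.6 and~3.7 of~\cite{CR}. In the subcritical case
we follow the classical path through the size-biased Yaglom
limit~\cite{Na,La,Pe16,LRSS2}. The initial measure $m\ne0$ is again
deterministic. Put $h(y)=(y,\xi)$ and $h_\theta(y)=1-e^{-(y,w_\theta)}$ for
$\theta>0$. For a probability measure $\nu$ and a function $g\geq0$ with
$0<\nu(g)<\infty$, let $\nu^g(dy)=g(y)\nu(dy)/\nu(g)$.

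\begin{thm}
  \label{thm:long}
  \begin{description}
  \item[\textmd{(a)}] If $\mu=0$, each $x_{t,i}$ tends to $+\infty$ in
    $\PP^*$-probability as $t\to\infty$.
  \item[\textmd{(b)}] If $\mu<0$, there is a probability measure $\nu$ on
    $\RR^k_+$, independent of $m$, with $0<\nu(h)<\infty$, such that in the
    sense of weak convergence
    \[
      \lim_{t\to\infty}\PP(x_t\in\cdot\mid S_{t+\theta})=\nu^{h_\theta},
      \qquad
      \lim_{\theta\to\infty}\nu^{h_\theta}=\nu^h
      =\lim_{t\to\infty}\PP^*(x_t\in\cdot).
    \]
    In particular, these limit laws do not charge $0$, and the limits in
    $t$ and $\theta$ commute.
  \end{description}
\end{thm}

\paragraph{Proof}
(a) By Corollary~\ref{cor:ratio}, we can fix $r$ such that all coordinates
of $u=u_r^{e_i}$ are positive. Let $v$ be the derivative of
$\lambda\mapsto u^\lambda_r$ at $e_i$ in the direction $\xi$.
Differentiating~(\ref{eq:laplace}) gives
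\[
  \EE\big[(x_{t+r},\xi)\,e^{-x_{t+r,i}}\mid\FF_t\big]
  =(x_t,v)\,e^{-(x_t,u)}\le C\,\ind_{S_t}
\]
for a constant $C$. Therefore
$\EE^*[e^{-x_{t+r,i}}]\le C\,\PP(S_t)/(x,\xi)$, which tends to $0$ because
$\PP(S_t)\le K|x|/t$.

(b) Let $\lambda\in\RR_+^k\setminus\{0\}$ and
$b_t=e^{-\mu t}(\eta,u^\lambda_t)$. This is positive, since a solution
of~(\ref{eq:ode}) cannot reach the equilibrium $0$. The equality
in~(\ref{eq:a}) and the bound
$\sum_i\eta_iu_i^2\le(\eta,u)^2/\min_i\eta_i$ give
$0\le\frac{d}{dt}(1/b_t)\le C'e^{\mu t}$, with $C'=c/(2\min_i\eta_i)$. So
$b_t$ has a limit $G(\lambda)>0$, and
\[
  0\le\frac1{G(\lambda)}-\frac1{(\eta,\lambda)}\le\frac{C'}{|\mu|}.
\]
In particular $G(\lambda)\sim(\eta,\lambda)$ as $\lambda\to0$. The Markov
property gives $w_{1+t}=u_t^{w_1}$, and $w_1\ne0$ since $\PP(S_1)>0$. With
$\gamma=e^{-\mu}G(w_1)>0$, Corollary~\ref{cor:ratio} then yields
\begin{equation}
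  \label{eq:equiv}
  e^{-\mu t}u_t^\lambda\to G(\lambda)\,\xi,\qquad
  e^{-\mu t}w_t\to\gamma\,\xi .
\end{equation}
Let $\nu_t$ be the law of $x_t$ given $S_t$. By~(\ref{eq:equiv}),
\[
  \int\big(1-e^{-(y,\lambda)}\big)\,\nu_t(dy)
  =\frac{1-e^{-(x,u_t^\lambda)}}{1-e^{-(x,w_t)}}
  \longrightarrow\frac{G(\lambda)}{\gamma}.
\]
The limit tends to $0$ with $\lambda$ and does not depend on $m$. By the
continuity theorem for Laplace transforms, $\nu_t$ converges weakly to a
probability measure $\nu$ independent of $m$, and
$\nu(h)=\lim_{\varepsilon\downarrow0}G(\varepsilon\xi)/(\varepsilon\gamma)
=1/\gamma$. Also $\nu_t(h)=e^{\mu t}(x,\xi)/\PP(S_t)\to1/\gamma$, so $h$ is
uniformly integrable under $\nu_t$ as $t\to\infty$. Hence
$\PP^*(x_t\in\cdot)=\nu_t^h\to\nu^h$.

Next, $h_\theta$ is bounded and continuous, and
$\nu(h_\theta)=G(w_\theta)/\gamma>0$. Together with~(\ref{eq:survival}),
this gives
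$\PP(x_t\in\cdot\mid S_{t+\theta})=\nu_t^{h_\theta}\to\nu^{h_\theta}$.
Finally, by~(\ref{eq:equiv}), $e^{-\mu\theta}h_\theta$ converges pointwise
to $\gamma h$ and is bounded by a fixed multiple of $h$ for $\theta\ge1$.
Dominated convergence gives $\nu^{h_\theta}\to\nu^h$.\hfill$\Box$

\end{document}
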